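\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sum rule restoring lost singlets and Kramers doublets in
microwave billiards of threefold symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lists of singlets and Kramers doublets measured in a billiard with
threefold symmetry can be checked and repaired from the listed frequencies
themselves. The two subspectra obey an exact sum rule that depends on the
shape only through the distance $r$ from the center to the wall. We prove
that it locates lost, spurious and misassigned levels in a finite frequency
range, with explicit error bounds, whenever there are fewer than
$\sqrt3\,r/\pi$ such defects per unit wave number. This threshold is sharp
for the sum rule. Only defects that cancel in pairs, such as a lost singlet
next to a lost doublet, escape detection. If singlets alone are lost, a
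closed formula gives their positions. Neither random matrix theory nor a
fit of Weyl's law is used.
\end{abstract}

\maketitle

A chaotic billiard whose only symmetry is a rotation by $120^\circ$ ($C_3$
symmetry) has doubly degenerate levels, called Kramers doublets. They were
predicted to follow the Gaussian unitary ensemble (GUE) in spite of
time-reversal invariance \cite{lss}. Early microwave tests
\cite{first,schaefer} suffered from lost and wrongly assigned resonances.
Dembowski {\it et al.} \cite{source} then told doublets from singlets by
feeding a superconducting cavity through two antennas with a variable
relative phase, and found 108 doublets and 102 singlets. Two problems
remained. The completeness of the doublets was inferred from a fit of Weyl's
law and from spectral statistics, the very property under test. Moreover,
about 5 percent of the singlets were estimated to be lost, at unknown
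frequencies. A later experiment uses the same method with more antennas to
make losses less likely \cite{zhang}. In the present paper we show that the
symmetry itself provides a deterministic test of the two lists and a way to
correct them.

At present, losses are diagnosed from jumps in the staircase function after
unfolding, and their fraction is fitted with missing-level statistics
\cite{missing,review}. Rigorous tests go back to Turing. They rest on an
explicit counting or trace formula, as is available for hyperbolic surfaces
\cite{turing}. Exact trace formulas have also been applied to finitely many
resonances of graphs \cite{graphs}. A generic billiard has no such formula,
but the difference of two of its subspectra has one. The constant in it is
the known fixed-point term of symmetry-reduced Weyl expansions \cite{weyl},
and its exactness is a standard type of consequence of finite propagation
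speed \cite{cgt}. It is also known that infinite spectra can be insensitive
to sparse omissions \cite{kelmer}, that a function with spectral gap
$(-\ell,\ell)$ changes sign with density at least $\ell/\pi$ \cite{gap}, and
that step functions can be recovered from moments, for instance by
exponentiation \cite{markov}. We borrow these ideas. What is new, to our
knowledge, is the correction of a finite and inexact list of billiard levels
up to the sharp density, and the closed formula for lost levels.

Let $\Omega$ be a bounded open set of area $A$ in the plane. We assume that
it contains the origin and is invariant under the rotation $R$ by
$120^\circ$. Nothing else is assumed about the wall. Let $r$ be its distance
from the origin and put
\begin{equation}
\ell=\sqrt3\,r .
\end{equation}
The modes of a flat resonator of this shape are the eigenfunctions of
$H=-\Delta$ with Dirichlet conditions, and we write the eigenvalues as
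$k_j^2$. On a singlet $R$ acts as $1$. On the two members of a doublet it
acts as $\omega=e^{2\pi i/3}$ and $\bar\omega$. We denote the wave numbers
of the singlets by $S$ and those of the doublets, each doublet counted once,
by $D$. All sets of levels are counted with multiplicity. The inequality
$k_j^2\ge2\pi j/A$ \cite{liyau} and a summation by parts give
\begin{equation}
\sum_{k_j>K}F(k_j)\le\frac{A}{2\pi}
\Big[K^2F(K)+2\int_K^\infty kF(k)\,dk\Big]
\label{tail}
\end{equation}
for $K\ge0$ and any decreasing $F\ge0$.

We call a function admissible if it has the form
$h(k)=\int_0^\ell g(t)\cos kt\,dt$ with bounded $g$, and if $h(k)=O(k^{-3})$.
{\it Every admissible function satisfies the sum rule}
\begin{equation}
\Gamma[h]:=\sum_{k\in S}h(k)-\sum_{k\in D}h(k)-\frac{h(0)}{3}=0 .
\label{rule}
\end{equation}

For the proof we may assume that the Fourier transform of $h$ is smooth and
supported inside $(-\ell,\ell)$. The general case follows by dominated
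convergence from $h((1-s)k)\,w(sk)$ as $s\to0$, where $w$ is even, $w(0)=1$,
and $w$ has a smooth transform supported in $(-\ell/2,\ell/2)$. Decreasing
$r$ slightly, we may also assume that the closed disk $B$ of radius $r$ lies
in $\Omega$. Since $\omega+\bar\omega=-1$,
\begin{equation}
\sum_Sh-\sum_Dh={\rm Tr}\,[R\,h(\sqrt H)]=\int_\Omega G(Rx,x)\,d^2x ,
\end{equation}
where $G$ is the kernel of $h(\sqrt H)$. Let $G_0(x'-x)$ be the
corresponding kernel in the free plane. Both operators are superpositions of
wave propagators $\cos(t\sqrt H)$ with $|t|<\ell$, which enlarge supports by
at most $|t|$ \cite{cgt}. For $|x|\ge r$ we have $|Rx-x|\ge\ell$, so both
kernels vanish at $(Rx,x)$.

Now let $|x|<r$. Take a smooth function supported in $B$ within a small
distance $s$ of $x$, and let $v$ be the difference of the waves that it
generates in the billiard and in the plane. Inside $B$, $v$ solves the wave
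equation with zero initial data. At a point $z\in\partial B$ it vanishes for
$|t|<|z-x|-s$. Furthermore,
\begin{equation}
|z-x|+|z-Rx|=|z-x|+|R^{-1}z-x|\ge|z-R^{-1}z|=\ell .
\end{equation}
For $0<t<\ell-s$ the backward light cone with vertex $(Rx,t)$ therefore meets
$\partial B$ only where $v$ vanishes. The energy estimate on the part of the
cone inside $B$ gives $v(Rx,t)=0$. Letting $s\to0$ we obtain
$G(Rx,x)=G_0(Rx-x)$. The integral of this function is $h(0)/\det(R-1)=h(0)/3$,
which proves Eq.~(\ref{rule}).

The equilateral triangle of side $2\ell$ provides an independent check. Its
wave numbers are $k_{ij}=(2\pi/3\ell)\sqrt{i^2+ij+j^2}$ with $i,j\ge1$, and
the singlets are those with $i\equiv j$ mod 3. Completing the sum to the
whole lattice gives
\begin{equation}
\Gamma[h]=\frac16\sum_{i,j\in\mathbb Z}\omega^{i-j}h(k_{ij})
-\frac12\sum_{i\in\mathbb Z}\omega^{i}h(k_{i0}) .
\end{equation}
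By Poisson summation the first sum involves only lengths $t\ge2\ell$, while
the second starts at $t=\ell$. This confirms Eq.~(\ref{rule}) and shows that
$\ell$ cannot be enlarged in general.

A measurement up to the wave number $K$ yields two lists $S'$ and $D'$ in
$(0,K]$, with $n$ entries in total. Suppose that some of the entries are
matched one-to-one with true levels of the same class, to within an error
$\eta$. This error may include shifts caused by mechanical imperfections. The
remaining entries are called spurious, and the remaining true levels in
$(0,K]$ are called lost. We collect the lost singlets and spurious doublets
in $X_+$, and the lost doublets and spurious singlets in $X_-$. The pair
$X=(X_+,X_-)$ describes all defects of the lists. For example, a doublet
entered as two singlets contributes three points to $X_-$. We write
\begin{equation}
X[h]=\sum_{u\in X_+}h(u)-\sum_{u\in X_-}h(u),
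\end{equation}
and $\nu_X(a)$ for the value of this sum when $h$ is the indicator function
of $(0,a)$. The staircase $\nu_X$ is what we want to find. What the
experiment provides is the residual
\begin{equation}
W[h]=\frac{h(0)}{3}-\sum_{k\in S'}h(k)+\sum_{k\in D'}h(k).
\end{equation}
Directly from these definitions, any smooth $h=O(k^{-3})$ satisfies
\begin{gather}
|X[h]-W[h]|\le|\Gamma[h]|+\epsilon[h],\label{basic}\\
\epsilon[h]=\sum_{k_j>K}|h(k_j)|
+\eta\sum_{e\in S'\cup D'}\,\max_{|k-e|\le\eta}|h'(k)| .\nonumber
\end{gather}
The first term of $\epsilon$ is bounded by Eq.~(\ref{tail}), and the second
can be read off from the lists.

This already gives a test of completeness. Take the admissible function
$h_c(k)=\varphi(k-c)+\varphi(k+c)$, where
\begin{equation}
\varphi(s)=\Big[\frac{\sin y}{y\,(1-y^2/\pi^2)}\Big]^2,\qquad y=\frac{\ell s}{2}.
\end{equation}
Then $h_c\ge0$ and $h_c(c)\ge1$. Lists without defects satisfy
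$|W[h_c]|\le\epsilon[h_c]$, so any larger residual proves a defect. If $X_-$
is empty, as was argued in \cite{source}, a singlet lost at $c$ forces
$W[h_c]\ge1-\epsilon[h_c]$. The two cases are separated as soon as
$\epsilon[h_c]<1/2$.

The test is effective for the cavity of \cite{source}. Its wall is the curve
$|x|=r_0(1+0.2\cos3\phi-0.2\sin6\phi)$ \cite{zhang}, so that
$A=1.04\pi r_0^2$ and $r\approx0.648\,r_0$. The nominal area $0.03$~m$^2$
gives $\ell\approx0.107$~m, and 18~GHz corresponds to $K\approx377$~m$^{-1}$.
For $c$ at 10~GHz and $s\ge K-c$ one has
$\varphi(s)\le2.5\times10^{-4}[(K-c)/s]^6$. By Eq.~(\ref{tail}) the unmeasured
levels then contribute less than $1/4$ to $\epsilon[h_c]$. At 5~GHz the bound
is about $0.01$.

A linear test of this kind blurs defects that lie closer together than the
width of $\varphi$. To resolve them we use the fact that every defect has
weight exactly $\pm1$. Choose a number $Y\ge3/\ell$ and define
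\begin{gather}
\gamma(s)=\arctan\sinh\frac{\pi s}{2Y},\nonumber\\
q_x(k)=\gamma(k+x)-\gamma(k-x).
\end{gather}
The lists define a phase $\Theta(x)=W[q_x]$, and any proposed set of defects
$X'$ in $(0,K]$ defines a phase $\theta_{X'}(x)=X'[q_x]$. With
$\Lambda=A(K+Y)^2$ we set
\begin{equation}
E(x)=200\Lambda e^{-\ell Y}+\frac{\pi n\eta}{2Y}
+\Lambda e^{-\pi K/3Y}\cosh\frac{\pi x}{3Y}.
\label{envelope}
\end{equation}
We call $X'$ compatible with the data if
$|e^{i\theta_{X'}(x)}-e^{i\Theta(x)}|\le E(x)$ for all real $x$. We call it
$(m,L)$-sparse if every half-open interval of length $L$ contains at most $m$
of the numbers $\pm u$, $u\in X'_+\cup X'_-$. No minimum spacing is required.
Our main result consists of three statements.

{\it (i) The true set of defects $X$ is compatible with the data.}

{\it (ii) Let $X'$ be compatible, and let $X$ and $X'$ be $(m,L)$-sparse.
Suppose that $a>0$ lies at a distance of at least $\delta$ from their points,
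and that}
\begin{equation}
2E(a)<\tanh^m\!\Big(\frac{\pi\delta}{4Y}\Big)\,e^{-\pi mY/L}.
\label{cond}
\end{equation}
{\it Then $\nu_{X'}(a)=\nu_X(a)$ exactly.}

{\it (iii) If $X_-$ is empty, the function}
\begin{equation}
Z(a)=\frac1{2Y}\int_{-\infty}^{\infty}
\frac{\cos\Theta(x)\,dx}{\cosh[\pi(a-x)/2Y]},
\label{Z}
\end{equation}
{\it which is computed from the lists alone, satisfies}
\begin{equation}
\Big|Z(a)-\prod_{u\in X_+}\tanh\frac{\pi(u-a)}{4Y}
\tanh\frac{\pi(u+a)}{4Y}\Big|\le2E(a).
\label{Zbound}
\end{equation}

To prove (i), note first that $\Lambda\ge\pi r^2Y^2\ge3\pi$. For $|x|\ge K$
this gives $E(x)>2$, and there is nothing to show. Both phases are odd, so let
$0\le x\le K$. We apply Eq.~(\ref{basic}) to $q_x$. The bound
$|q_x'|\le\pi/2Y$ produces the second term of $E$. For $k>K$ we have
$0\le q_x(k)\le2e^{-\pi(k-x)/2Y}$. By Eq.~(\ref{tail}) these levels
contribute at most $(\Lambda/\pi)e^{-\pi(K-x)/2Y}$, which is less than the
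third term of $E$.

It remains to show that $|\Gamma[q_x]|\le200\Lambda e^{-\ell Y}$. From
$\gamma'(s)=\int_0^\infty\cos st\,dt/\cosh Yt$ we obtain
\begin{equation}
q_x(k)=\int_0^\infty Q(t)\cos kt\,dt,\qquad
Q(t)=\frac{2\sin xt}{t\cosh Yt}.
\end{equation}
Put $\kappa=K+Y$ and $t_0=\ell-1/Y\ge2/Y$, and let $t\ge t_0$. On the complex
disk $|\tau-t|\le1/\kappa$ we have ${\rm Re}\,\tau\ge1/Y$,
$|\sin x\tau|\le e^{K/\kappa}$ and $|\cosh Y\tau|\ge\sinh(Y{\rm Re}\,\tau)$.
Hence $|Q(\tau)|\le4eYe^{-Yt}/(1-e^{-2})$, and Cauchy's estimate gives
\begin{equation}
|Q^{(j)}(t)|\le12.6\,j!\,\kappa^jYe^{-Yt}.
\end{equation}
On $[t_0,\infty)$ the function $|Q^{(j)}|$ thus has integral at most
$Cj!\kappa^j$ and maximum at most $Cj!\kappa^jY$, where $C=35e^{-\ell Y}$.

Let $\chi$ rise from 0 at $t_0$ to 1 at $\ell$, with $\chi'$ a symmetric
triangle, and be constant elsewhere. The measures $\chi'$, $\chi''$ and
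$\chi'''$ have total variations $1$, $4Y$ and $16Y^2$. By Leibniz's rule
$(\chi Q)'''$ has total variation at most $(6+6+12+16)C\kappa^3$. Estimating
directly, or after three integrations by parts, we find that
$\tilde q(k)=\int_0^\infty\chi Q\cos kt\,dt$ obeys
\begin{equation}
|\tilde q(k)|\le C\min(1,40\kappa^3/k^3).
\end{equation}
The function $q_x-\tilde q$ is admissible, so $\Gamma[q_x]=\Gamma[\tilde q]$.
Equation~(\ref{tail}), with lower limit zero, now yields
\begin{equation}
|\Gamma[q_x]|\le C\Big(\frac{3\cdot40^{2/3}}{2\pi}\Lambda+\frac13\Big)
\le200\Lambda e^{-\ell Y}.
\end{equation}
This proves (i).

For (ii) we continue the phases into the strip $z=x+iy$, $|y|\le Y$. The
function $b(z)=\tanh(\pi z/4Y)$ is analytic there. Its only zero is a simple
one at $z=0$, and it satisfies
\begin{equation}
|b(x)|\le|b(x+iy)|\le1,\qquad b(x+iY)=ie^{-i\gamma(x)} .
\label{b}
\end{equation}
For a finite set $U$ of positive numbers form the Blaschke product
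\begin{equation}
B_U(z)=\prod_{u\in U}b(u-z)\,b(u+z).
\end{equation}
It is even and vanishes exactly at the points $\pm u$. On the edges $y=\pm Y$
it equals $\exp[\mp i\sum_{u\in U}q_x(u)]$.

We shall use the following form of the maximum principle. A bounded
subharmonic function that does not exceed $E(x)$ on the edges does not exceed
$2E(x)$ in the strip. Indeed, replacing $\cosh(\pi x/3Y)$ in
Eq.~(\ref{envelope}) by $2\cosh(\pi x/3Y)\cos(\pi y/3Y)$ gives a harmonic
function that lies between $E(x)$ and $2E(x)$ and tends to infinity with $|x|$.

Put $B_1=B_{X_+}B_{X'_-}$ and $B_2=B_{X_-}B_{X'_+}$. On the edges both have
modulus one, and by (i) and the compatibility of $X'$
\begin{equation}
|B_1-B_2|=|e^{i\theta_X}-e^{i\theta_{X'}}|\le2E(x).
\label{edge}
\end{equation}
Hence $|B_1-B_2|\le4E(x)$ throughout the strip.

Next we bound the products from below. For $s>0$ the function
\begin{equation}
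f(s)=-\ln b(s)=2\sum_{j\ {\rm odd}}\frac{e^{-j\pi s/2Y}}{j}
\end{equation}
is decreasing and convex, with $\int_0^\infty f\,ds=\pi Y/2$. Divide the real
axis into intervals of length $L$, one of them centered at $a$. The zeros in
the central interval contribute at most $mf(\delta)$ to
$-\ln|B_{X_+}(a)B_{X_-}(a)|$. By convexity, the others contribute at most
\begin{equation}
2m\sum_{j\ge0}f\big((j+\tfrac12)L\big)\le\frac{\pi mY}{L}.
\end{equation}
Thus $|B_{X_+}(a)B_{X_-}(a)|$ is at least the right-hand side of
Eq.~(\ref{cond}), and the same holds for $X'$. With Eq.~(\ref{b}) we find on
the lines $x=\pm a$
\begin{equation}
|B_1|+|B_2|\ge2\sqrt{|B_1(a)B_2(a)|}>4E(a).
\end{equation}
Consequently $|B_1-B_2|<|B_1|+|B_2|$ on the vertical sides of the rectangle
$|x|\le a$, $|y|\le Y$. On its horizontal sides the same inequality follows
from Eq.~(\ref{edge}), because $2E(x)\le2E(a)<1$. By the symmetric form of
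Rouch\'e's theorem, $B_1$ and $B_2$ have equally many zeros in the rectangle.
The difference of these numbers is $2[\nu_X(a)-\nu_{X'}(a)]$, which proves (ii).

For (iii), observe that Eq.~(\ref{Z}) is the Poisson integral of the strip.
It gives the value at $a$ of the bounded harmonic function that equals
$\cos\Theta(x)$ on both edges. The harmonic function ${\rm Re}\,B_{X_+}$ equals
$\cos\theta_X(x)$ there. By (i) and the maximum principle the two differ by at
most $2E(a)$, which is Eq.~(\ref{Zbound}).

The density threshold results from the competition between $e^{-\ell Y}$ in
Eq.~(\ref{envelope}) and $e^{-\pi mY/L}$ in Eq.~(\ref{cond}). Suppose that
\begin{equation}
\varrho:=\frac{m/L}{\ell/\pi}<1 .
\end{equation}
Take $\eta=0$, leave a margin $\Delta K\ge27/(\pi\ell)$ at the top of the
range, and choose $Y=(\pi\Delta K/3\ell)^{1/2}$. For $a\le K-\Delta K$ we then
have $E(a)\le201\Lambda e^{-\ell Y}$. Since $\tanh(\pi s/2)>s$ for
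$0<s\le1/2$, Eq.~(\ref{cond}) holds with
\begin{equation}
\delta=2Y(402\Lambda)^{1/m}
\exp\Big[-\frac{1-\varrho}{m}\sqrt{\frac{\pi\ell\,\Delta K}{3}}\,\Big],
\label{delta}
\end{equation}
provided that $\delta\le Y$. For a fixed billiard and fixed $m$ and $L$, a
margin of order $\ln^2K$ makes $\delta$ smaller than any prescribed power of
$1/K$, and hence far smaller than the mean level spacing. For $\eta>0$ the
same conclusion holds with $\delta$ determined from Eq.~(\ref{cond}).

The lists are therefore repaired by choosing {\it any} sparse and compatible
$X'$. One exists by (i). If $4m\delta\le L$, the $\delta$-neighborhoods of the
points of $X$ and $X'$ merge into intervals that contain at most $2m$ points
and have length at most $4m\delta$. By (ii), each such interval below
$K-\Delta K$ contains the same net number of true and of proposed defects.

When only singlets are lost, no search is needed. Under condition
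(\ref{cond}), and at a distance of at least $\delta$ from the lost levels,
Eq.~(\ref{Zbound}) shows that $Z(a)$ has the sign $(-1)^{\nu_X(a)}$. In this
range every zero of $Z$ lies within $\delta$ of a lost singlet. Conversely,
$Z$ changes sign within $\delta$ of every lost singlet that is more than
$2\delta$ away from the other numbers $\pm u$.

The threshold $\varrho=1$ cannot be passed by any method that rests on the sum
rule alone. Consider the positive members of the two sets
\begin{equation}
\frac{2\pi j\pm\pi/4}{\ell}\quad{\rm and}\quad
\frac{2\pi j\pm3\pi/4}{\ell},\qquad j\in\mathbb Z .
\end{equation}
They are disjoint, and both are $(2,2\pi/\ell)$-sparse, so that $\varrho=1$.
By Poisson summation the sum of an admissible $h$ over either of them is
$(\ell/2\pi)\int_{-\infty}^\infty h\,dk$. Even with exact data at all
frequencies, Eq.~(\ref{rule}) cannot distinguish these two patterns of loss.
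For the cavity of \cite{source} the threshold is about $0.7$ defects per GHz.
The loss estimated there averages about $0.3$ per GHz.

The restriction to net numbers is also unavoidable without knowledge of the
shape. Three congruent closed side chambers add a singlet and a doublet at
the same frequency. They leave $r$ unchanged, and no antenna in the main
chamber detects them.

The argument extends to rotations by $2\pi/M$, with $\ell=2r\sin(\pi/M)$. The
proof of Eq.~(\ref{rule}) gives
${\rm Tr}\,[R^jh(\sqrt H)]=h(0)/[4\sin^2(\pi j/M)]$ for $0<j<M$. We project on
the class with $R=e^{2\pi ip/M}$, $0<p<M$, and use
$\sum_{j=1}^{M-1}\sin^2(\pi pj/M)/\sin^2(\pi j/M)=p(M-p)$. This yields
Eq.~(\ref{rule}) with $D$ replaced by that class and $1/3$ replaced by
$p(M-p)/2M$. Statements (i)--(iii) then follow as before.

In conclusion, the singlets and Kramers doublets of a $C_3$ billiard check each
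other. Earlier work could estimate how many levels were lost. The sum rule
determines where the defects are, up to a sharp density, and it does so
independently of the statistics that the experiment is meant to test. Our
results are theoretical. We have not applied them to measured data, and they
do not prove GUE statistics. The worst-case constants in
Eq.~(\ref{delta}) become effective for $\ell K$ of order $10^3$, a range reached
by computed spectra of this billiard \cite{orel}. For the 18~GHz experiment,
where $\ell K\approx40$, the guarantee available at present is the linear test
based on Eq.~(\ref{basic}), which covers frequencies up to about 10~GHz.

\end{document}
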